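\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Sym}{Sym}

\title[Structure constants from root polynomials]{Structure constants in equivariant oriented cohomology from root polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Goldin--Zhong formula for the structure constants of the basis dual to generalized Demazure operators. The operators in the formula are the coefficients of one polynomial, which contains two copies of a factor of Billey's root polynomial. Multiplying out a product of these polynomials proves the theorem. No Leibniz rule, coproduct or Bott--Samelson variety is needed, and the generalized Leibniz rule becomes a corollary.
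\end{abstract}

\maketitle

\section{Introduction}

The torus-equivariant cohomology and K-theory of a flag variety $G/B$ carry several bases indexed by the Weyl group, among them the Schubert bases and the stable bases. In the model of Kostant and Kumar \cite{KK86,KK90}, extended to oriented cohomology by Calm\`es, Zainoulline and Zhong \cite{CZZ1,CZZ3}, each of them is dual, up to scalars, to a basis of a twisted group algebra. The latter basis consists of products of operators $Z_\al=a_\al+b_\al\de_\al$, where $\de_\al$ is a simple reflection.

Goldin and Knutson \cite{GK} expressed the structure constants of Schubert classes as sums over pairs of subwords of a reduced word, and Su \cite{Su} did the same for Segre--Schwartz--MacPherson classes. Both arguments compute products on a Bott--Samelson variety. Goldin and Zhong \cite[Theorem 4.1]{GZ} then proved a formula for arbitrary $Z_\al$. Their proof establishes a generalized Leibniz rule by an induction using two product rules for $Z_\al$. It turns this rule into a coproduct formula following \cite{CZZ1}, dualizes, and finally bounds the support by means of Demazure products. Coproducts also underlie the related formulas and recursions in \cite{BR,RZ}.

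We prove the Goldin--Zhong theorem, in its full generality, without these steps. Solving $Z=a+b\de$ for the reflection gives $\de=b^{-1}(Z-a)$. Replace $Z$ here by a central variable, and put $r(y)=b^{-1}(y-a)$. Then
\begin{equation}\label{eq:key}
a+r(y)\,r(z)\,b\de=\Big(a+\frac{a^2}{b}\de\Big)-(y+z)\,\frac{a}{b}\de+yz\,\frac1b\de .
\end{equation}
The coefficients on the right are exactly the three operators in the formula. The left side is $Z$ with two copies of $r$ attached to the reflection. When such factors are multiplied out, every Weyl group element therefore comes with two copies of its root polynomial. A root polynomial records the restrictions of the basis classes to a fixed point, and classes multiply pointwise, so the formula follows.

The ingredients have a history. Root polynomials are due to Billey \cite{B99} (see also \cite{AJS}), and in K-theory to Graham and Willems (see \cite{W04}). Lemma~\ref{lem:root} and its proof adapt the evaluation lemma of Lenart and Zainoulline \cite[Lemma 3.3]{LZ} to general $Z_\al$. Billey and Willems already used root polynomials to compute structure constants, by inverting the matrix of restrictions. The right side of \eqref{eq:key} is modeled on the Schubert structure operators of \cite{GK}, and our sums over subsets $L$ are the algebraic counterpart of the sums over fixed points of Bott--Samelson varieties in \cite{W04,GK,Su}. Our contribution is to use \eqref{eq:key} to reduce the general theorem to the distributive law.

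In \S2 we fix notation, and in \S3 we introduce the operators and their root polynomials. The theorem is proved in \S4. The only outside fact used in its proof is the subword property of the Bruhat order. The last two sections are applications: \S5 treats Schubert classes and stable bases, and \S6 derives the braid relations for the Schubert structure operators.

\section{Preliminary}

Let $W$ be the Weyl group of a finite root system with simple roots $\al_1,\dots,\al_n$, length function $\ell$ and Bruhat order $\le$. We choose once and for all a reduced sequence $I_w$ for each $w\in W$, and write $[k]=\{1,\dots,k\}$. By the subword property \cite[Theorem 5.10]{H90}, the product of any subword of a reduced word for $w$ is $\le w$.

\subsection{The twisted group algebra}
Let $Q$ be any commutative ring on which $W$ acts by ring automorphisms. The twisted group algebra $Q_W$ is the free left $Q$-module with basis $\{\de_w\}_{w\in W}$. Its product and its action on $Q$ are
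\[
(p\de_v)(q\de_w)=p\,v(q)\,\de_{vw},\qquad (p\de_v)\cdot q=p\,v(q),\qquad p,q\in Q.
\]
We write $1=\de_e$ and $\de_\al=\de_{s_\al}$.

\subsection{The dual algebra}
The module $Q_W^*=\Hom_Q(Q_W,Q)$ of left $Q$-linear maps is a commutative ring under the pointwise product
\[
(fg)(\de_w)=f(\de_w)\,g(\de_w).
\]
Let $\{f_w\}$ be the basis dual to $\{\de_w\}$.

\begin{ex}\label{ex:geom}
Let $\hh_T$ be an equivariant oriented cohomology theory satisfying the completeness and regularity assumptions of \cite{CZZ3}. Let $S=\hh_T(\pt)$, let $x_\al\in S$ be the first Chern class of the root $\al$, and obtain $Q$ from $S$ by inverting all $x_\al$. Put
\[
X_\al=\frac1{x_\al}-\frac1{x_\al}\de_\al,\qquad Y_\al=\frac1{x_{-\al}}+\frac1{x_\al}\de_\al .
\]
Restriction to the fixed points identifies $\hh_T(G/B)$ with a subring of $Q_W^*$. The dual bases $\{X_{I_w}^*\}$ and $\{Y_{I_w}^*\}$ defined below are $S$-bases of this subring \cite{CZZ1,CZZ3}. These facts give the theorem its geometric meaning, but play no part in its proof.
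\end{ex}

\section{Generalized Demazure operators and root polynomials}

For each simple root $\al$, choose $a_\al,b_\al\in Q$ with $b_\al$ invertible, and set
\[
Z_\al=a_\al+b_\al\de_\al .
\]
In \cite{GZ} the coefficients are also required to be $W$-equivariant in $\al$. We do not need this.

Let $I=(i_1,\dots,i_k)$ be any sequence. Put $\ga_j=\al_{i_j}$ and $Z_I=Z_{\ga_1}\cdots Z_{\ga_k}$. For $L\subset[k]$ let
\[
Z_L=\prod_{j\in L}Z_{\ga_j},\qquad w_L=\prod_{j\in L}s_{\ga_j},\qquad w_{L,j}=w_{L\cap[j-1]}.
\]
All noncommutative products are taken with $j$ increasing from left to right.

To multiply out $Z_I$, choose the set $L$ of factors that contribute their second summand, and move the reflections to the right. This gives
\begin{equation}\label{eq:expand}
Z_I=\sum_{L\subset[k]}m_L\,\de_{w_L},\qquad
m_L=\prod_{j\notin L}w_{L,j}(a_{\ga_j})\prod_{j\in L}w_{L,j}(b_{\ga_j}).
\end{equation}

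\begin{lem}\label{lem:basis}
The elements $Z_{I_w}$, $w\in W$, form a $Q$-basis of $Q_W$. The dual basis satisfies $Z_{I_u}^*(\de_w)=0$ unless $u\le w$.
\end{lem}

\begin{proof}
Take $I=I_w$ in \eqref{eq:expand}. Then $w_L<w$ for $L\ne[k]$, and $m_{[k]}$ is a unit. So the matrix expressing the $Z_{I_w}$ in the $\de_w$ is triangular for the Bruhat order, with units on the diagonal. Such a matrix has an inverse of the same kind.
\end{proof}

The next definition is \cite[Definition 3.5]{GZ}.

\begin{defn}\label{def:C}
For $E,F\subset[k]$, the \textbf{Leibniz coefficient} is $\bC^I_{E,F}=B_{E,F}\cdot1\in Q$, where $B_{E,F}=B_1\cdots B_k\in Q_W$ and
\[
B_j=\begin{cases}
b_{\ga_j}^{-1}\,\de_{\ga_j}&\text{if $j$ lies in both of $E,F$},\\[2pt]
-a_{\ga_j}b_{\ga_j}^{-1}\,\de_{\ga_j}&\text{if $j$ lies in exactly one},\\[2pt]
a_{\ga_j}+a_{\ga_j}^2b_{\ga_j}^{-1}\,\de_{\ga_j}&\text{if $j$ lies in neither}.
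\end{cases}
\]
\end{defn}

Adjoin to $Q$ commuting variables $y_1,\dots,y_k,z_1,\dots,z_k$ fixed by $W$. They are central in the resulting twisted group algebra. Write $y^E=\prod_{j\in E}y_j$, and similarly $z^F$.

\begin{defn}
Let $r_j(y)=b_{\ga_j}^{-1}(y_j-a_{\ga_j})$. The \textbf{root polynomial} of $L\subset[k]$ is
\[
\rho_L(y)=\prod_{j\in L}w_{L,j}\big(r_j(y)\big)=\sum_{E\subset[k]}d_{L,E}\,y^E,
\]
where the second equality defines $d_{L,E}\in Q$.
\end{defn}

\begin{lem}\label{lem:root}
For every $L\subset[k]$ we have $\de_{w_L}=\sum_{E}d_{L,E}\,Z_E$.
\end{lem}

\begin{proof}
Write $\ev(\sum q_Ey^E)=\sum q_EZ_E$. We show $\ev(\rho_L)=\de_{w_L}$ by induction on $|L|$, the empty set being trivial. Let $j=\max L$, $K=L\setminus\{j\}$, $w=w_K$ and $\ga=\ga_j$. Then $\rho_L=w(b_\ga^{-1})\,\rho_K\,y_j-w(b_\ga^{-1}a_\ga)\,\rho_K$. All variables in $\rho_K$ precede $y_j$, so $\ev(\rho_Ky_j)=\ev(\rho_K)Z_\ga=\de_wZ_\ga$. Hence
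\[
\ev(\rho_L)=w(b_\ga^{-1})\,\de_wZ_\ga-w(b_\ga^{-1}a_\ga)\,\de_w
=\de_w\,b_\ga^{-1}(Z_\ga-a_\ga)=\de_w\de_\ga=\de_{w_L}.\qedhere
\]
\end{proof}

\section{The structure constants of the dual basis}

Given a sequence $I$ of length $k$ and $E\subset[k]$, define $c_{E,I_u}\in Q$ by the expansion $Z_E=\sum_{u\in W}c_{E,I_u}Z_{I_u}$. Equivalently, $c_{E,I_u}=Z_{I_u}^*(Z_E)$.

\begin{thm}[{Goldin--Zhong \cite[Theorem 4.1]{GZ}}]\label{thm:main}
For all $u,v\in W$,
\[
Z_{I_u}^*\,Z_{I_v}^*=\sum_{w\ge u,v}\Bigg(\sum_{E,F\subset[\ell(w)]}\bC^{I_w}_{E,F}\,c_{E,I_u}\,c_{F,I_v}\Bigg)Z_{I_w}^*,
\]
where $E$ and $F$ index subsequences of $I_w$.
\end{thm}

\begin{proof}
Let $I$ be any sequence of length $k$. We multiply out one product in two ways:
\begin{equation}\label{eq:two}
\sum_{E,F}y^Ez^FB_{E,F}
=\prod_{j=1}^k\Big(a_{\ga_j}+r_j(y)\,r_j(z)\,b_{\ga_j}\de_{\ga_j}\Big)
=\sum_L m_L\,\rho_L(y)\,\rho_L(z)\,\de_{w_L}.
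\end{equation}
The first equality is \eqref{eq:key} applied to each factor. The second is the expansion \eqref{eq:expand} with $r_j(y)r_j(z)b_{\ga_j}$ in place of $b_{\ga_j}$. Taking the coefficient of $y^Ez^F$ and applying it to $1$, we get
\[
\bC^I_{E,F}=\sum_Lm_L\,d_{L,E}\,d_{L,F}.
\]
So for any $f,g\in Q_W^*$, by \eqref{eq:expand} and then Lemma~\ref{lem:root},
\begin{equation}\label{eq:product}
(fg)(Z_I)=\sum_Lm_L\,f(\de_{w_L})\,g(\de_{w_L})=\sum_{E,F}\bC^I_{E,F}\,f(Z_E)\,g(Z_F).
\end{equation}

Now take $f=Z_{I_u}^*$, $g=Z_{I_v}^*$ and $I=I_w$. The left side of \eqref{eq:product} is the coefficient of $Z_{I_w}^*$ in $fg$, and the right side is the asserted formula. By Lemma~\ref{lem:basis}, the middle sum vanishes unless $u,v\le w_L$ for some $L$, which forces $u,v\le w$.
\end{proof}

\begin{ex}
In type $A_2$, let $Z_\al=\frac1\al(\de_\al-1)$ and $I=(1,2)$. The variable $y_2$ occurs in two root polynomials:
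\begin{align*}
\rho_{\{2\}}&=1+\al_2y_2,& m_{\{2\}}&=-\frac1{\al_1\al_2},\\
\rho_{\{1,2\}}&=(1+\al_1y_1)\big(1+(\al_1+\al_2)y_2\big),& m_{\{1,2\}}&=\frac1{\al_1(\al_1+\al_2)}.
\end{align*}
Apply the coefficient of $y_2z_2$ in \eqref{eq:two} to $1$. The left side gives $\frac1{\al_1}(\de_{\al_1}-1)\cdot\al_2=1$, and the right side gives $-\frac{\al_2}{\al_1}+\frac{\al_1+\al_2}{\al_1}=1$. This is the coefficient of $Z^*_{(1,2)}$ in $(Z^*_{(2)})^2$.
\end{ex}

The Leibniz rule and the coproduct formula \cite[Theorems 3.7 and 3.9]{GZ} are special cases of \eqref{eq:product}.

\begin{cor}
Let $\Delta\colon Q_W\to Q_W\otimes_QQ_W$ be the map of left $Q$-modules with $\Delta(\de_w)=\de_w\otimes\de_w$. For every sequence $I$ and all $p,q\in Q$,
\[
Z_I\cdot(pq)=\sum_{E,F}\bC^I_{E,F}(Z_E\cdot p)(Z_F\cdot q),\qquad
\Delta(Z_I)=\sum_{E,F}\bC^I_{E,F}\,Z_E\otimes Z_F .
\]
\end{cor}

\begin{proof}
For the first identity, take $f(\eta)=\eta\cdot p$ and $g(\eta)=\eta\cdot q$ in \eqref{eq:product}. Their pointwise product is $\eta\mapsto\eta\cdot(pq)$. For the second, the choice $f=f_u$, $g=f_v$ shows that $\de_u\otimes\de_v$ has the same coefficient on both sides.
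\end{proof}

\begin{rem}\label{rem:infinite}
The same arguments apply to an infinite Coxeter group, provided that the sum over $w$ in Theorem~\ref{thm:main} is allowed to be infinite.
\end{rem}

\section{Structure constants of Schubert classes and stable bases}

We list the operators of Definition~\ref{def:C} in four cases, writing $\al=\ga_j$. The first three come from Example~\ref{ex:geom}, with $x_\al=\al$ in cohomology and $x_\al=1-e^{-\al}$ in K-theory. In the fourth, $Q$ is the fraction field of $\Sym_{\mathbb Z[h]}(\Lambda)$, where $\Lambda$ is the character lattice, and $Z_\al$ is the Demazure--Lusztig operator $T_\al=-\frac h\al+\frac{h-\al}{\al}\de_\al$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc}
Z_\al&\text{both}&\text{exactly one}&\text{neither}\\\hline
Y_\al\text{ in }H_T^*&\al\de_\al&\de_\al&\frac1\al(\de_\al-1)\\
X_\al\text{ in }K_T&-(1-e^{-\al})\de_\al&\de_\al&\frac1{1-e^{-\al}}(1-\de_\al)\\
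Y_\al\text{ in }K_T&(1-e^{-\al})\de_\al&e^{-\al}\de_\al&\frac1{1-e^{\al}}(1-e^{-\al}\de_\al)\\
T_\al&\frac{\al}{h-\al}\de_\al&\frac h{h-\al}\de_\al&-\frac h\al+\frac{h^2}{\al(h-\al)}\de_\al
\end{array}
\]
It is standard that these $Z_\al$ satisfy the braid relations, and that their squares are $0$, $Z_\al$, $Z_\al$ and $1$ respectively \cite{KK86,KK90,AM16}. Thus $c_{E,I_u}$ is always $0$ or $1$. In the first row it is $1$ when $E$ gives a reduced word for $u$, and in the next two when $E$ has Demazure product $u$. In these cases Theorem~\ref{thm:main} gives the formulas of \cite{GK}, with the normalizations described in \cite[\S5]{GZ}.

In the last row $T_w=T_{I_w}$ satisfies $T_uT_v=T_{uv}$, so $c_{E,I_u}=1$ exactly when $w_E=u$. Let $w_0$ be the longest element, and put $(\eta\bullet f)(\eta')=f(\eta'\eta)$. The cohomological stable basis is defined in \cite[Definition 6.1]{GZ} by
\[
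\stab^-_w=(-1)^{\ell(w_0)}\,T_{w^{-1}w_0}\bullet\Big(\big(\textstyle\prod_{\al>0}\al\big)f_{w_0}\Big).
\]

\begin{cor}[{cf.\ \cite[Theorem 6.3]{GZ}}]
Let $\theta=\prod_{\al>0}(\al-h)$. Then $\stab^-_w=\theta\,T_w^*$, and
\[
\stab^-_u\,\stab^-_v=\sum_{w\ge u,v}\Bigg(\theta\sum_{\substack{E,F\subset[\ell(w)]\\ w_E=u,\ w_F=v}}\bC^{I_w}_{E,F}\Bigg)\stab^-_w .
\]
\end{cor}

\begin{proof}
For $I=I_{w_0}$, the roots $w_{[j-1]}(\ga_j)$ run once through the positive roots. So \eqref{eq:expand} shows that $f_{w_0}(T_v)$ is $\prod_{\al>0}(h-\al)/\al$ for $v=w_0$, and is $0$ otherwise. Hence
\[
\stab^-_w(T_v)=(-1)^{\ell(w_0)}\Big(\prod_{\al>0}\al\Big)f_{w_0}(T_{vw^{-1}w_0})
\]
is $\theta$ for $v=w$ and $0$ otherwise. This is the first claim. For the second, multiply the identity of Theorem~\ref{thm:main} by $\theta^2$.
\end{proof}

\begin{rem}
The statement in \cite{GZ} displays the factor $\theta^2$. That factor belongs to the expansion in the $T_w^*$, and one copy of $\theta$ is absorbed on passing to $\stab_w^-$. The K-theoretic stable basis is also a rescaled dual basis \cite[\S7]{GZ}, so its structure constants follow from Theorem~\ref{thm:main} by rescaling.
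\end{rem}

\section{The Schubert structure operators}

Let $Z_\al$ be as in one of the first three rows of the table, and let $H\subset Q_W$ be the subring generated by the $Z_\al$. It has $\mathbb Z$-basis $\{Z_{I_w}\}$. In $Q_W\otimes_{\mathbb Z}H\otimes_{\mathbb Z}H$, put
\[
\mathcal L_\al=\Big(a_\al+\frac{a_\al^2}{b_\al}\de_\al\Big)\otimes1\otimes1
-\frac{a_\al}{b_\al}\de_\al\otimes(Z_\al\otimes1+1\otimes Z_\al)
+\frac1{b_\al}\de_\al\otimes Z_\al\otimes Z_\al .
\]
Identify $H$ with the nil Hecke or zero Hecke algebra of \cite{GK} by matching generators. The three rows then give the operators $L^\al$, $\Lambda^\al$ and $\Lambda^\al_\circ$ of \cite[Theorem 2]{GK}. In the arXiv version of that paper, their braid relations are established in simply laced type, and for $L^\al$ also in doubly laced type, partly by computer. They are conjectured there in general. The authors also acknowledge an alternative proof of their theorem suggested by Grinberg, and we claim no priority for the following consequence of \eqref{eq:two}.

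\begin{cor}
The product $\mathcal L_{\ga_1}\cdots\mathcal L_{\ga_k}$ depends only on the element $Z_I\in Q_W$. In particular, the $\mathcal L_\al$ satisfy the braid relations in every type.
\end{cor}

\begin{proof}
The product equals $\sum_{E,F}B_{E,F}\otimes Z_E\otimes Z_F$. Write $Z_I=\sum_wq_w\de_w$. Since the $c_{E,I_u}$ are integers, the coefficient of $Z_{I_u}\otimes Z_{I_v}$ in the product is
\begin{align*}
\sum_{E,F}c_{E,I_u}c_{F,I_v}B_{E,F}
&=\sum_Lm_L\,Z^*_{I_u}(\de_{w_L})\,Z^*_{I_v}(\de_{w_L})\,\de_{w_L}\\
&=\sum_wq_w\,Z^*_{I_u}(\de_w)\,Z^*_{I_v}(\de_w)\,\de_w .
\end{align*}
The first equality follows from \eqref{eq:two} and Lemma~\ref{lem:root}, and the second from \eqref{eq:expand}. The last expression depends only on $Z_I$.
\end{proof}

\begin{thebibliography}{CZZ3}

\bibitem[AM16]{AM16} P.~Aluffi and L.~Mihalcea, \emph{Chern--Schwartz--MacPherson classes for Schubert cells in flag manifolds}, Compos. Math. 152 (2016).

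\bibitem[AJS]{AJS} H.~Andersen, J.~Jantzen and W.~Soergel, \emph{Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque 220 (1994).

\bibitem[BR]{BR} A.~Berenstein and E.~Richmond, \emph{Littlewood--Richardson coefficients for reflection groups}, arXiv:1012.1714.

\bibitem[B99]{B99} S.~Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. 96 (1999).

\bibitem[CZZ1]{CZZ1} B.~Calm\`es, K.~Zainoulline and C.~Zhong, \emph{A coproduct structure on the formal affine Demazure algebra}, arXiv:1209.1676.

\bibitem[CZZ3]{CZZ3} B.~Calm\`es, K.~Zainoulline and C.~Zhong, \emph{Equivariant oriented cohomology of flag varieties}, Doc. Math., Extra Volume (2015); arXiv:1409.7111.

\bibitem[GK]{GK} R.~Goldin and A.~Knutson, \emph{Schubert structure operators and $K_T^*(G/B)$}, arXiv:1909.05283.

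\bibitem[GZ]{GZ} R.~Goldin and C.~Zhong, \emph{Structure constants in equivariant oriented cohomology of flag varieties}, arXiv:2009.03466.

\bibitem[H90]{H90} J.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[KK86]{KK86} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986).

\bibitem[KK90]{KK90} B.~Kostant and S.~Kumar, \emph{$T$-equivariant K-theory of generalized flag varieties}, J. Differential Geom. 32 (1990).

\bibitem[LZ]{LZ} C.~Lenart and K.~Zainoulline, \emph{Towards generalized cohomology Schubert calculus via formal root polynomials}, arXiv:1408.5952.

\bibitem[RZ]{RZ} E.~Richmond and K.~Zainoulline, \emph{Nil-Hecke rings and the Schubert calculus}, arXiv:2310.01167.

\bibitem[Su]{Su} C.~Su, \emph{Structure constants for Chern classes of Schubert cells}, arXiv:1909.10940.

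\bibitem[W04]{W04} M.~Willems, \emph{Cohomologie et K-th\'eorie \'equivariantes des vari\'et\'es de Bott--Samelson et des vari\'et\'es de drapeaux}, Bull. Soc. Math. France 132 (2004).

\end{thebibliography}

\end{document}
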